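# Localization lengths in anisotropic 2d quantum Hall networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean conductance of a two-dimensional random-phase network of arbitrary anisotropy is studied analytically. The networks considered include the anisotropic Chalker–Coddington model. It is proved that the critical point does not depend on the lattice axis along which waves propagate, and that the two localization length exponents differ by at most a factor of three. They are equal whenever the conductivities stay bounded. At a critical point the geometric mean of the two conductivities, taken at matched scales, has a lower bound independent of the anisotropy. The same holds, up to logarithms, for the scaled strip lengths. Finally, a network with short-range disorder is solved whose plateau transition has exponents $1$ and $1/2$ in two perpendicular directions. Anisotropy can therefore change the universality class.

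## I. Introduction

Anisotropy is usually regarded as harmless in the theory of Anderson localization. One expects to remove it by measuring each direction in units of its own localization length. This picture rests on perturbative and self-consistent calculations [1], and on transfer matrix data in two and three dimensions [2].

Rühländer and Soukoulis [3] tested it at the integer quantum Hall transition, in a tight-binding model with flux $1/8$ and hopping ratio $0.8$. They found a common critical energy and a common exponent for the two directions. The strip lengths $\lambda_M$ fell on the isotropic scaling function once the width $M$ was measured in units of the transverse localization length. The critical values of $\lambda_M/M$ obeyed $\sqrt{\Lambda_c^x\Lambda_c^y}\approx\Lambda_c^{\rm iso}$. They also pointed out that the corresponding question for the conductance was unsettled.

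Such statements are not automatic. Localization in only one direction has since been reported in the chiral classes [4] and in a random flux model [5]. At the spin quantum Hall transition, the mapping to percolation [6] allows one to use theorems on anisotropic percolation [7], but the unitary class has no such mapping. There, delocalized energies are known to exist for Landau Hamiltonians [8]. The Chalker–Coddington (CC) network [9] is known to be localized on cylinders and far from its transition [10]. We know of no published theorem that compares the two directions near the transition.

In this paper we ask which of the conclusions of Ref. [3] hold for every anisotropy. We prove that there is a single critical set (Theorem 1), that the width of a strip is measured by the transverse localization length (Theorem 2), and that the geometric means have universal lower bounds (Theorem 3). We then show that a single exponent is not guaranteed (Theorem 4).

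The results have three limitations. They concern networks, not the tight-binding Hamiltonian. The lengths are defined by the mean conductance, not by Lyapunov exponents. The exact identity $\sqrt{\Lambda_c^x\Lambda_c^y}=\Lambda_c^{\rm iso}$ is not proved.

Section II introduces the model and three inequalities, Section III contains the theorems, and Section IV lists what remains open.

## II. Model and Methods

Neighbouring sites of $\mathbb Z^2$ are joined by two links of opposite direction. Site $v$ scatters its four incoming links into its four outgoing links by a unitary matrix $s_v$. The $s_v$ are independent, with an arbitrary common distribution. Each link carries an independent uniform phase. Averages are written $\langle\cdot\rangle$, and $C,c$ denote absolute positive constants.

The CC model consists of clockwise loops around the sites. Neighbouring loops are coupled at a node on the bond between them, with transmission probability $p_x$ or $p_y$. Assign to each site its east and north nodes, and put $t_i=\sqrt{p_i}$, $r_i=\sqrt{1-p_i}$. Then $s_v$ is given by

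$$\psi'_N=t_y\psi_W+r_y\psi_N,\quad \psi'_E=t_x\chi+r_x\psi_E,\quad \psi'_S=r_x\chi-t_x\psi_E,\quad \psi'_W=\psi_S ,$$

where $\chi=\omega(r_y\psi_W-t_y\psi_N)$ and $\omega$ is a uniform phase. The subscripts name the side of entry or exit. The transition is expected on the self-dual line $p_x+p_y=1$, but we shall not need its location.

For a finite set $D$ of sites, all links entering or leaving $D$ are ideal leads, and $S_D$ is the unitary scattering matrix. Following Bettelheim, Gruzberg and Ludwig [11], we group the Feynman paths from lead $a$ to lead $b$ into *pictures*. A picture $\pi$ records how often each link is traversed. Let $A(\pi)$ be the total amplitude of its paths without the link phases, and set $w(\pi)=\langle|A(\pi)|^2\rangle$.

If the phases are moved into the unit disc, $S_D$ is an analytic contraction with Taylor coefficients $A(\pi)$. Parseval's identity therefore gives

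$$\langle|S_D(b,a)|^2\rangle=\sum_{\pi\subset D}w(\pi). \tag{1}$$

The weights are nonnegative and do not depend on $D$.

Consider $n$ columns of a cylinder of circumference $M$, where $M=\infty$ means a planar slab. A *bridge* is a picture in these columns that leads from a fixed incoming link on the left to any outgoing link on the right. Let $T_x(n;M)$ be the total weight of bridges. It is the mean conductance per channel. We write $T_x(n)=T_x(n;\infty)$, and call $\sigma_x(n)=nT_x(n)$ the conductivity.

The sense of propagation is immaterial. For finite $M$ this follows from unitarity. In an $n\times m$ rectangle the two conductances differ by at most the number $2n$ of lateral channels, which gives the claim for $M=\infty$.

If a bridge crosses the cut between two columns exactly once, each of its paths splits there. The two parts involve independent scatterers, so the weight factorizes. Hence $T_x(n+n';M)\ge T_x(n;M)\,T_x(n';M)$, and by Fekete's lemma

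$$\frac1{\lambda_{M,x}}:=-\lim_{n\to\infty}\frac{\ln T_x(n;M)}{n}\quad\text{exists, and}\quad T_x(n;M)\le e^{-n/\lambda_{M,x}}. \tag{2}$$

The bulk localization length is $\xi_x=\lambda_{\infty,x}$. By Jensen's inequality, the Lyapunov length used in Ref. [3] has a network counterpart that is at most $2\lambda_{M,x}$.

Let $g_x(n,m)$ be the mean conductance, in either sense, of a rectangle of length $n$ and width $m$ with absorbing sides. Equation (1) gives

$$g_x(n,m)\le m\,T_x(n;M)\qquad(m\le M\le\infty). \tag{3}$$

The same definitions apply along $y$, and every statement below also holds with $x$ and $y$ exchanged.

Decoupled chains have to be excluded. We call the network *$\kappa$-coupled* if, along each axis, the bridges of length one have weight at least $\kappa$ for each of two consecutive transverse displacements. The CC model is $\kappa$-coupled with $\kappa=p_xp_y(1-p_x)(1-p_y)$. To see this, take the shortest paths with displacements $0,-1$ along $x$ and $0,+1$ along $y$.

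Our first inequality cuts a sample in two. Here $\|\cdot\|$ is the Hilbert–Schmidt norm. The bound (5) is a unitary version of the weak-$L^1$ estimate of Ref. [12].

**Lemma 1.** *Let $D$ be the disjoint union of $D_1$ and $D_2$, and call the links from $D_1$ to $D_2$ forward links. Let $t$ be the block of $S_D$ from a set $I$ of incoming leads to a set $J$ of outgoing leads attached to $D_2$. Let $t_1$ be the block of $S_{D_1}$ from $I$ to the forward links, and $t_2$ the block of $S_{D_2}$ from the forward links to $J$. A lead of $I$ attached to $D_2$ counts as a forward link, on which $t_1$ is the identity. Then*

$$\langle\|t\|^2\rangle\le\min\{\langle\|t_1\|^2\rangle,\langle\|t_2\|^2\rangle\}, \tag{4}$$

$$\langle\|t\|^{1/2}\rangle\le16\,\langle\|t_1\|^{1/2}\rangle\,\langle\|t_2\|^{1/2}\rangle. \tag{5}$$

*Proof.* Multiply the phases of all forward links by a common uniform phase $\zeta$. This does not change the law of $\|t\|$. Summing the multiple reflections gives

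$$t=\zeta\,t_2(1-\zeta K)^{-1}u ,$$

where $u$ is $t_1$ followed by the link phases and $K$ describes one round trip. Unitarity of $S_{D_1}$ and $S_{D_2}$ gives $uu^\dagger\le1-KK^\dagger$ and $t_2^\dagger t_2\le1-K^\dagger K$.

The $\zeta$-average of $\|t\|^2$ is $\sum_k\|t_2K^ku\|^2$. Inserting either inequality makes this sum telescope, with bound $\|t_2\|^2$ or $\|u\|^2$ respectively. This proves (4).

For any vector $x$, the function $f(\zeta)=x^\dagger(1-\zeta K)^{-1}x$ has nonnegative real part in the disc. Thus $|f|^{1/2}\le\sqrt2\,\mathrm{Re}f^{1/2}$, and the mean value property bounds the $\zeta$-average of $|f|^{1/2}$ by $\sqrt2\,|x|$. By polarization, the average of $|y^\dagger(1-\zeta K)^{-1}x|^{1/2}$ is at most $4\sqrt2\,(|x||y|)^{1/2}$.

Take $x=u\eta$ and $y=t_2^\dagger\eta'$, with independent standard complex Gaussian vectors $\eta,\eta'$. The Gaussian average of this bound is at most $4\sqrt2\,(\|t_1\|\|t_2\|)^{1/2}$. The variable $X=|\eta'^\dagger t\eta|$ satisfies $\mathbb EX^2=\|t\|^2$ and $\mathbb EX^4\le4\|t\|^4$. Hölder's inequality then gives $\mathbb EX^{1/2}\ge4^{-3/4}\|t\|^{1/2}$. Since $t_1$ and $t_2$ are independent, (5) follows. ∎

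In particular, (4) shows that $T_x(n)$ is nonincreasing in $n$.

The second inequality is a finite-size criterion of the type introduced in Ref. [13]. Its threshold depends on neither the size nor the shape of the sample. From now on $\epsilon=10^{-12}$.

**Lemma 2.** *Suppose that, for some $M\ge3m$ and $N\ge3n$, finite or infinite,*

$$m\,T_x(n;M)\le\epsilon,\qquad n\,T_y(m;N)\le\epsilon .$$

*Then $\xi_x\le n$ and $\xi_y\le m$. Moreover $\lambda_{M',x}\le n$ for every $M'>3m$.*

*Proof.* Fix a link $b$. For a set $A$ of sites, let $F(A)$ be the supremum of $\langle\|t\|^{1/2}\rangle$ over all finite $D$ that are disjoint from $A$ and have $b$ as an outgoing lead. Here $t$ is the block of $S_D$ from the leads coming from $A$ to $b$. Then $F\le1$ and $F(A\cup A')\le F(A)+F(A')$.

Let $Q$ be an $n\times m$ rectangle. Let $Q^+$ be the concentric $3n\times3m$ rectangle, a union of nine translates $Q'$ of $Q$.

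First consider the mean transmission through the frame $Q^+\setminus Q$, from the inside to the outside. Apply (4) with $D_2$ the right-hand $n\times3m$ part of the frame. The transmission through the right side is then at most $g_x(n,3m)\le3\epsilon$. The other three sides are alike, so the total is at most $12\epsilon$.

Suppose now that $b$ starts outside $Q^+$. Apply (5) with $D_1=D\cap Q^+$ and $D_2=D\setminus Q^+$. By (1), $\langle\|t_1\|^2\rangle\le12\epsilon$. Hence

$$F(Q)\le16\,(12\epsilon)^{1/4}F(Q^+)\le144\,(12\epsilon)^{1/4}\max_{Q'}F(Q')\le e^{-1}\max_{Q'}F(Q').$$

Let $a$ and $b$ be the ends of a bridge of length $L$ and transverse displacement $j$. Choose $Q$ outside the slab and containing the starting site of $a$. The last inequality can be iterated at least $\max(L/n,|j|/m)-2$ times. Since $|S_D(b,a)|\le1$,

$$\langle|S_D(b,a)|^2\rangle\le e^{2-\max(L/n,\,|j|/m)}$$

for every finite part $D$ of the slab. Summing over $j$ gives $\xi_x\le n$, and likewise $\xi_y\le m$.

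On a cylinder with $M'>3m$ the frames are the same as in the plane. The same iteration gives $T_x(L;M')\le M'e^{2-L/n}$. ∎

The third inequality links the two directions. It expresses the fact that a wave cannot travel far along $y$ without spreading along $x$. We use the decomposition into irreducible bridges that Kesten [14] introduced for self-avoiding walks.

**Lemma 3.** *In a $\kappa$-coupled network, for all integers $m,w\ge1$,*

$$\sigma_y(m)\le80\left[\,w^2/\kappa+m^2\,T_x(w)\right]. \tag{6}$$

*Proof.* Let $T_y(n,j)$ be the weight of $y$-bridges of length $n$ and displacement $j$. With $z=e^{-1/m}$, define

$$B(k)=1+\sum_{n\ge1}\sum_jT_y(n,j)\,z^ne^{ikj}.$$

The series converges absolutely because $T_y(n)\le1$.

Every bridge splits uniquely into irreducible bridges at the cuts that it crosses exactly once, and the weights multiply. Let $I(k)$ be the corresponding sum over irreducible bridges. Then $B(k)=\sum_{l\ge0}I(k)^l$, and $I(0)<1$ because $B(0)$ is finite.

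Bridges of length one are irreducible. For $0<k\le1$ the coupling assumption therefore gives

$$|I(k)|\le I(0)-z\kappa\,(2-|1+e^{ik}|)\le1-\kappa k^2/14 .$$

Hence $|B(1/w)|\le14w^2/\kappa$.

Next we bound the weight of bridges with $j>w$ that start in column $0$. Apply (4) to the cut between columns $w$ and $w+1$, keeping $t_1$. Apply it again to the cut between columns $0$ and $1$, keeping $t_2$. The weight is then at most $g_x(w,n)\le nT_x(w)$. The same holds for $j<-w$. So the terms with $|j|>w$ contribute to $B(0)$ an amount

$$R\le2T_x(w)\sum_nnz^n\le2m^2T_x(w).$$

All other terms have $\cos(j/w)\ge\frac12$, which gives $\mathrm{Re}\,B(1/w)\ge\frac12B(0)-\frac32R$. Consequently

$$B(0)\le28w^2/\kappa+6m^2T_x(w).$$

Finally, monotonicity of $T_y$ gives $B(0)\ge mT_y(m)/e$. ∎

## III. Results

We begin with the position of the critical point.

**Theorem 1.** *In a $\kappa$-coupled network, $\xi_x$ is finite if and only if $\xi_y$ is finite. With $\bar\xi=2+\xi_x$,*

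$$\xi_y\le C\kappa^{-1}\left[\bar\xi\,\ln(\bar\xi/\kappa)\right]^3. \tag{7}$$

*This applies to the CC model for all $0<p_x,p_y<1$.*

*Proof.* Let $\xi_x$ be finite, and put

$$w=\lceil C_1\bar\xi\ln(\bar\xi/\kappa)\rceil,\qquad m=\lceil160w^3/(\kappa\epsilon)\rceil .$$

By (2), $T_x(w)\le(\bar\xi/\kappa)^{-C_1}$. Also $w\le2C_1(\bar\xi/\kappa)^2$, so $wm\le CC_1^4(\bar\xi/\kappa)^9$. Since $\bar\xi/\kappa\ge2$, a large absolute constant $C_1$ ensures

$$80\,wm\,T_x(w)\le\epsilon/2 .$$

In particular $mT_x(w)\le\epsilon$. Lemma 3 gives

$$wT_y(m)\le80w^3/(\kappa m)+80\,wm\,T_x(w)\le\epsilon .$$

Lemma 2 with $n=w$ now yields $\xi_y\le m$. ∎

Thus these networks are never localized along one axis only. Suppose that the lengths diverge as $|E-E_c|^{-\nu_x}$ and $|E-E_c|^{-\nu_y}$ along a family of networks with $\kappa$ bounded below. Then

$$\tfrac13\le\nu_x/\nu_y\le3 .$$

We turn next to the rescaling of the width used in Ref. [3].

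**Theorem 2.** *Let $\xi_x$ and $\xi_y$ be finite, and put $\ell=\ln(2+\xi_x+\xi_y)$.*

*(a) For every $M\ge C(1+\xi_y)\ell$,*

$$\frac{\xi_x-1}{C\ell}\le\lambda_{M,x}\le C(1+\xi_x)\,\ell. \tag{8}$$

*(b) If $\sigma_x(n)\le An^\theta$ for all $n$, with $0\le\theta<1$, then*

$$\xi_x\le1+\left[CA(1+\xi_y)\,\ell\right]^{1/(1-\theta)}. \tag{9}$$

*Proof.* Put $n=\lceil50(1+\xi_x)\ell\rceil$ and $m=\lceil50(1+\xi_y)\ell\rceil$. Both are at most $100e^{2\ell}$, while $T_x(n)$ and $T_y(m)$ are at most $e^{-50\ell}$. As $\ell\ge\ln2$, the hypotheses of Lemma 2 hold. This gives the upper bound in (8) for $M>3m$.

We claim that $\xi_x\le n'$ whenever $mT_x(n';M)\le\epsilon$ for some $M\ge3m$. For $n'\ge n$ this is trivial. For $n'<n$ we have $n'T_y(m)\le\epsilon$, and Lemma 2 applies.

By (2), the choice $n'=1+\lfloor\lambda_{M,x}\ln(m/\epsilon)\rfloor$ is admissible. Since $\ln(m/\epsilon)\le C\ell$, it gives the lower bound in (8). The choice $n'=\lceil(Am/\epsilon)^{1/(1-\theta)}\rceil$ with $M=\infty$ gives (9). ∎

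Up to logarithms, then, a strip along $x$ has the bulk length $\xi_x$ as soon as its width exceeds $\xi_y$. No coupling assumption is needed, and the constants do not depend on the anisotropy.

Theorem 2 also gives $\nu_x=\nu_y$ under either of two conditions, each imposed on both directions and uniformly near the critical point:

1. The conductivities are bounded, or grow more slowly than every power. Then use (9) with $\theta\to0$.
2. The ratios $\lambda_M/M$ are bounded by some $A$. Then (8), at the smallest allowed $M$, gives $\xi_x\le1+CA(1+\xi_y)\ell^2$.

A finite critical conductivity is what simulations of the isotropic transition find [15]. Within these networks, equality of the exponents is a consequence of that property and not a separate assumption.

We now consider the critical point itself.

**Theorem 3.** *Suppose that $\xi_x$ or $\xi_y$ is infinite.*

*(a) If $0<T_x(n)\le\epsilon$ and $m=\lfloor\epsilon n/\sigma_x(n)\rfloor$, then*

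$$\sqrt{\sigma_x(n)\,\sigma_y(m)}\ge\epsilon/\sqrt2. \tag{10}$$

*(b) If $M\ge3$, $1\le\lambda_{M,x}<\infty$ and $N=3\lceil\lambda_{M,x}\ln(M/\epsilon)\rceil$, then*

$$\frac{\lambda_{M,x}}{M}\cdot\frac{\lambda_{N,y}}{N}\ge\frac1{30\,\ln(M/\epsilon)\ln(N/\epsilon)}. \tag{11}$$

*Proof.* The two hypotheses of Lemma 2 can never hold together.

In (a) we have $\epsilon/2\le mT_x(n)\le\epsilon$, so $nT_y(m)>\epsilon$. The product of these two quantities is $\sigma_x(n)\sigma_y(m)$.

In (b) take $n=N/3$ and $m=\lfloor M/3\rfloor\ge M/5$. By (2), $mT_x(n;M)\le\epsilon$. Therefore

$$\epsilon<nT_y(m;N)\le Ne^{-m/\lambda_{N,y}},$$

which gives $\lambda_{N,y}\ge M/[5\ln(N/\epsilon)]$. Combine this with $N\le6\lambda_{M,x}\ln(M/\epsilon)$. ∎

The right-hand sides do not depend on the distribution of the scatterers. However strongly the anisotropy suppresses conduction along one axis, it enhances conduction along the other at the matched scale. This is a one-sided form of the geometric mean rule, valid for the conductivity as well as for $\lambda_M/M$. We have not tried to optimize the constants.

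Finally, we show that short-range disorder alone does not force a single exponent. In the CC network, let each site select its east or its north bond by a fair coin. For $-1\le E\le1$, give the selected bond transmission probability $\min(1,1+E)$, and the other one $\max(0,E)$. All bonds are closed at $E=-1$ and open at $E=1$, so the family connects the two Hall plateaus.

The selected bonds form Scheidegger's forest of coalescing random walks [16]. At $E=0$ the trajectories are its contours, as in the construction of Tóth and Werner [17]. For $0<|E|<1$ every site has a tunnelling node.

The principal directions are now the diagonals. Put $\tau=x+y$ and $u=x-y$. Let $T_\parallel(n)$ and $T_\perp(n)$ be the mean conductances per channel of the slabs formed by the nodes with $0<\tau<n$ and $0<u<n$. The loop of each boundary site is broken into one incoming and one outgoing lead. Let $\xi_\parallel$ and $\xi_\perp$ be the decay lengths, defined with either upper or lower limits.

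**Theorem 4.** *Both lengths are finite for $E\ne0$. For $0<|E|\le\frac12$,*

$$\frac1{2|E|}\le\xi_\parallel\le\frac4{|E|},\qquad\frac c{\sqrt{|E|}}\le\xi_\perp\le\frac2{\sqrt{|E|}}. \tag{12}$$

*Thus $\nu_\parallel=1$ and $\nu_\perp=\frac12$.*

*Proof.* The network can also be viewed as loops around the dual sites, with transmission and reflection exchanged at every node. For $E>0$, each dual site then has one of its south and west bonds closed, while the other has transmission $1-E$. Up to a reflection and a translation, this is the model at $-E$. So let $E<0$, and put $p=1-|E|$.

*Transmission along the forest.* Fix the forest. Two leads communicate only if their sites are joined by a forest path in the slab, say of $k$ bonds. Each side branch acts as a single-channel reflector. The path is therefore a chain of $k$ barriers, joined by forward and backward arcs that may be lossy.

Let $t_j$ be the amplitude through the first $j$ barriers. Then

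$$|t_j|\le\frac{\sqrt p\,|t_{j-1}|}{|1-\omega\rho_j|},\qquad|\rho_j|^2\le1-p .$$

Here $\omega$ is the phase on the link that ends at barrier $j$, and it is independent of $t_{j-1}$ and $\rho_j$. Comparing power series term by term,

$$\langle|1-\omega\rho|^{-1}\rangle_\omega=\sum_l\binom{-1/2}{l}^2|\rho|^{2l}\le(1-|\rho|^2)^{-1/4}.$$

It follows that

$$\langle|t_k|^2\rangle\le\langle|t_k|\rangle\le p^{k/4}. \tag{13}$$

Conversely, suppose that the two leads are joined by a trajectory at $E=0$. Then the forward arcs are lossless. Keeping in (1) only the pictures that avoid the backward arcs gives

$$\langle|t_k|^2\rangle\ge p^k. \tag{14}$$

*Parallel direction.* A site at $\tau=0$ is joined to exactly one site at $\tau=n$, by a path of $n$ bonds. A tree that crosses the slab contains at most $n+1$ sites with $\tau=0$, and its contour supplies one crossing trajectory. Hence

$$p^n/(n+1)\le T_\parallel(n)\le p^{n/4},$$

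which gives the bounds on $\xi_\parallel$.

*Perpendicular direction, upper bound.* A forest path of $s$ bonds first ascends and then descends in $\tau$, and there are $s+1$ choices of turning point. Each such path is present with probability at most $2^{-s}$, and each step changes $u$ by $\pm1$. Let $X_s$ be a simple random walk. By (13), for $h>0$,

$$T_\perp(n)\le\sum_s(s+1)\,p^{s/4}\Pr(X_s=n)\le e^{-hn}\sum_s(s+1)\,(p^{1/4}\cosh h)^s .$$

The last sum converges for $h=\sqrt{|E|}/2$, because then $p^{1/4}\cosh h\le e^{-|E|/8}$.

*Perpendicular direction, lower bound.* Consider an ascending path from a site $v_0$ at $u=0$ to a site $v_1$ at $u=n$. Require that it has at most $k$ bonds, that it touches the boundary only at its ends, and that $v_1$ selects the bond leaving the slab. Decomposing at the last zero of the walk shows that a given $v_0$ starts such a path with probability at least $\Pr(X_k\ge n)/(2k+2)$. A given $v_1$ ends at most $k+1$ of them.

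The branches attached to this path on the side of larger $\tau$ lie in $\tau(v_0)\le\tau\le\tau(v_1)$, and they contain no site with $u=n$. The contour on that side therefore joins $v_1$ to a site with $u=0$ at forest distance at most $k$. By (14),

$$T_\perp(n)\ge\frac{p^k\Pr(X_k\ge n)}{2(k+1)^2}.$$

Take $k=\lceil n/\sqrt{|E|}\rceil$. Stirling's formula gives $\Pr(X_k\ge n)\ge e^{-Cn^2/k}/(k+1)$ for large $n$. The decay rate is thus at most $C\sqrt{|E|}$. ∎

No fixed rescaling of the axes maps this transition onto an isotropic one. The mechanism is the one allowed by (9). At $E=0$, $T_\parallel(n)$ is the density of coalescing walks, which is known to decay as $n^{-1/2}$. The conductivity along the diagonal then grows with $\theta=\frac12$, and indeed $\xi_\parallel\sim\xi_\perp^{1/(1-\theta)}$. The example is fine-tuned, since tunnelling vanishes exactly at $E=0$. We do not claim that its exponents survive generic perturbations.

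## IV. Conclusions

We have shown that in coupled random-phase networks of any anisotropy, including the CC model, the localization lengths along the two axes diverge together. Each is bounded by the cube of the other, up to logarithms. A strip reaches its bulk localization length, again up to logarithms, once its width exceeds the transverse localization length. At a critical point, the geometric means at matched scales obey lower bounds that are independent of the anisotropy.

The two exponents are equal if the conductivities remain finite. The network of Theorem 4 shows that short-range disorder alone does not make the exponent independent of direction.

For the uniform CC model, a bound on the conductivity would now suffice to prove $\nu_x=\nu_y$. That bound remains open, as do the exact geometric mean identity and the extension to Lyapunov lengths of the tight-binding model.
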